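\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mW}{\mathbf W}
\newcommand{\mX}{\mathbf X}
\newcommand{\mY}{\mathbf Y}
\newcommand{\mx}{\mathbf x}
\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CR}{cr}

\title{A short proof of the fluctuation theorem\\ for $q$-Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryc proved that centered traces of polynomials in $q$-Wishart matrices
converge in moments, and that in the self-adjoint case the limit is normal for
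$q=1$ and semicircular for $q=0$. We prove this theorem using only the Wick
formula, an elementary lemma on closed walks, and the method of moments. The
argument gives the limiting joint moments for every $q\in[-1,1]$. We also obtain
Bryc's two exact moment formulas from one short calculation.
\end{abstract}

\section{Introduction}

Real Wishart matrices go back to Ref.~\cite{Wishart}. In the general form studied
in Refs.~\cite{HSS,Bryc} they are the matrices
\begin{equation}\label{real}
  \mW=\Sigma^{1/2}\mX' B\,\mX\Sigma^{1/2}.
\end{equation}
Here $\mX$ is $M\times N$ with independent standard normal entries, $B$ is a real
$M\times M$ matrix, $\Sigma$ is a real positive definite $N\times N$ matrix, and
the prime denotes transposition. Bryc \cite{Bryc} introduced a noncommutative
version, built from the $q$-Gaussian variables of Refs.~\cite{FB,BS}.

Let $-1\le q\le1$, and let $\tau$ be a tracial state on a unital $*$-algebra. Two
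pairs $\{u<v\}$ and $\{u'<v'\}$ in an ordered set \emph{cross} if $u<u'<v<v'$ or
$u'<u<v'<v$. We write $\CR(\gamma)$ for the number of crossings in a pair
partition $\gamma$, we put $0^0=1$, and $\tr$ is the unnormalized trace.

\begin{definition}
A family of self-adjoint elements is \emph{$q$-Gaussian} if any members
$Y_1,\dots,Y_n$, not necessarily distinct, satisfy the Wick formula
\begin{equation}\label{Wick}
  \tau(Y_1\cdots Y_n)=\sum_\gamma q^{\CR(\gamma)}
  \prod_{\{u,v\}\in\gamma}\tau(Y_uY_v),
\end{equation}
where $\gamma$ runs over the pair partitions of $\{1,\dots,n\}$.
\end{definition}

\begin{definition}\label{qW}
For $1\le c\le s$, let $B_c$ and $\Sigma_c$ be real positive definite matrices of
sizes $M$ and $N$. Suppose that the entries of the $M\times N$ matrices
$\mX_1,\dots,\mX_s$ form a $q$-Gaussian family with
\[
  \tau\big([\mX_c]_{a,i}[\mX_{c'}]_{b,j}\big)
  =\delta_{c,c'}[B_c]_{a,b}[\Sigma_c]_{i,j}.
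\]
Then the matrices $\mW_c=\mX_c^*\mX_c$ are called \emph{$q$-orthogonal
$q$-Wishart matrices}, and one writes $\mW_c\in\mathcal W_q(\Sigma_c,B_c)$. We
refer to $c$ as the \emph{color}.
\end{definition}

Our purpose is to give a simpler proof of the limit theorem of Ref.~\cite{Bryc}.

\begin{theorem}[Bryc]\label{main}
Let $\mW_1,\dots,\mW_s\in\mathcal W_q(\frac1NI_N,I_M)$ be $q$-orthogonal, and let
$N\to\infty$ with $M/N\to\la\in[0,\infty)$. For every polynomial $Q$ in $s$
noncommuting variables, all moments of
\[
  Z_N(Q):=\tr Q(\mW_1,\dots,\mW_s)-\tau\big(\tr Q(\mW_1,\dots,\mW_s)\big)
\]
converge. If $Z_N(Q)$ is self-adjoint, as it is for real symmetric $Q$, then it
converges in distribution. The limit law is normal for $q=1$ and semicircular for
$q=0$, possibly with variance zero.
\end{theorem}

The proof in Ref.~\cite{Bryc} starts from an exact moment formula written with
the Brauer product. It estimates the terms by extending to pair partitions the
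genus theorem of Jacques \cite{Jacques}. It then derives a conditional variance
identity for two copies of $Z_N(Q)$, and concludes by appealing to regression
characterizations of the normal and semicircle laws.

For special values of $q$ other methods are available. The one-matrix case with
$q=1$ is classical, see \cite{Jonsson}. Mingo and Nica \cite{MN} treat several
complex Wishart matrices, and Redelmeier \cite{Red} treats several real ones. Jiao
and Popa \cite{JP} treat self-adjoint matrices with free circular entries, an
analog of the case $q=0$. These three papers expand classical or free cumulants
and bound them by a genus inequality for permutations or surfaces. Fluctuations of
Wigner matrices with $q$-Gaussian entries are characterized in Pluma's thesis
\cite{Pluma}.

The proof below handles all $q$ at once. It needs no genus inequality, cumulants,
Brauer product, or characterization theorem, and the only result it quotes is the
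method of moments. It rests on one observation about the graph of a Wick pairing:
each centered trace supplies a cycle, and no cycle can be supplied by three traces.

The ingredients have precedents. Gluing polygons along Wick pairs is standard, see
\cite{Red}, and we remove the means by inclusion--exclusion as in
Ref.~\cite{Bryc}. Unicyclic graphs govern the central limit theorem of Anderson
and Zeitouni \cite{AZ} for independent commuting entries. The closest relative of
our Lemma~\ref{walks} that we know is the parity argument of Male, Mingo,
P\'ech\'e and Speicher \cite{MMPS} for Wigner matrices. In those two papers the
graphs record all coincidences of indices, so an edge can be traversed more than
twice and several cases arise. Here the edges are the Wick pairs themselves. Each
is traversed exactly twice, and the estimate becomes a pigeonhole argument.

Section~\ref{S2} states the exact moment formulas of Ref.~\cite{Bryc} as a single
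theorem, and Section~\ref{S3} proves it. Theorem~\ref{main} is proved in
Section~\ref{S4}, which does not depend on Sections~\ref{S2} and~\ref{S3}.

\section{Exact moments of Wishart and $q$-Wishart matrices}\label{S2}

\subsection{Pair partitions and the Brauer product}

We recall the notation of Ref.~\cite{Bryc}. Let $\calF_n$ be the set of pair
partitions of the ordered set $(1,-1,\dots,n,-n)$, viewed also as involutions.
Adding the pairs $\{-j,j\}$ to $\gamma\in\calF_n$ produces disjoint closed paths
\begin{equation}\label{path}
  -u_1,\ u_1,\ -u_2,\ u_2,\ \dots,\ -u_\ell,\ u_\ell,
  \qquad \gamma(u_k)=-u_{k+1},\quad u_{\ell+1}=u_1,
\end{equation}
where we take $u_1$ to be the least positive element of the path. For a coloring
$t:\{1,\dots,n\}\to\{1,\dots,s\}$ put
\[
  p_{\gamma,t}(\mx_1,\dots,\mx_s)
  =\prod_{\text{paths}}\tr\big(\mx_{t(|u_1|)}\cdots\mx_{t(|u_\ell|)}\big),
\]
with the paths ordered by $u_1$. Define $\tilde p_{\gamma,t}$ in the same way, but
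transpose the $k$-th matrix whenever $u_k>0$. (This is $q_{\gamma,t}$ in
Ref.~\cite{Bryc}.) Let $\calF_n(t)$ consist of those $\gamma$ with
$t(|u|)=t(|v|)$ for all $\{u,v\}\in\gamma$. This common value is the color of the
pair.

A permutation $\rho$ of $\{1,\dots,n\}$ determines the pair partition
$\sigma=\{\{j,-\rho(j)\}:1\le j\le n\}$, whose paths follow the cycles of $\rho$.
Brauer multiplication by such a $\sigma$ is a relabeling. With $f(j)=j$ and
$f(-j)=-\rho(j)$ for $j>0$, it is given by
\[
  \sigma\circledcirc\gamma=\big\{\{f(u),f(v)\}:\{u,v\}\in\gamma\big\}.
\]
For $\gamma\in\calF_n(t)$, give $\{f(u),f(v)\}$ the color of $\{u,v\}$. Along each
path \eqref{path} of $\sigma\circledcirc\gamma$, the coloring $t(\sigma,\gamma)$
assigns to $|u_k|$ the color of the pair $\{u_k,-u_{k+1}\}$.

\subsection{The moment formula}

\begin{theorem}[Bryc]\label{exact}
For $1\le c\le s$, let $B_c$ be a real $M\times M$ matrix and $\Sigma_c$ a real
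positive definite $N\times N$ matrix. Let $\mW_c=\mY_c^*B_c\mY_c$, where the
entries of the $M\times N$ matrices $\mY_c$ form a $q$-Gaussian family with
$\tau([\mY_c]_{a,i}[\mY_{c'}]_{b,j})=\delta_{c,c'}\delta_{a,b}[\Sigma_c]_{i,j}$.
Assume either that $q=1$, or that each cycle of $\rho$ has the form
$(j,j+1,\dots,l)$. Then
\[
  \tau\big(p_{\sigma,t}(\mW_1,\dots,\mW_s)\big)
  =\sum_{\gamma\in\calF_n(t)}q^{\CR(\gamma)}\,
  \tilde p_{\gamma,t}(B_1,\dots,B_s)\,
  p_{\sigma\circledcirc\gamma,\,t(\sigma,\gamma)}(\Sigma_1,\dots,\Sigma_s).
\]
\end{theorem}

This contains both formulas of \cite[Section 2]{Bryc}. For independent real
Wishart matrices \eqref{real}, take $q=1$ and $\mY_c=\mX_c\Sigma_c^{1/2}$. For the
matrices of Definition~\ref{qW}, take $\mY_c=B_c^{-1/2}\mX_c$. Their entries
satisfy \eqref{Wick} by multilinearity, and $\tilde p$ may be replaced by $p$
because the $B_c$ are then symmetric.

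\section{Proof of Theorem \ref{exact}}\label{S3}

Summing over $I:\{1,\dots,n\}\to\{1,\dots,N\}$ and
$K:\{\pm1,\dots,\pm n\}\to\{1,\dots,M\}$, we write the left hand side as
\[
  \sum_{I,K}\ \prod_{j=1}^n[B_{t(j)}]_{K(j),K(-j)}\ \cdot\
  \tau\Big(\prod_{j=1}^n[\mY_{t(j)}]_{K(j),I(j)}\,
  [\mY_{t(j)}]_{K(-j),I(\rho(j))}\Big).
\]
The assumption on $\rho$ puts the factors in the order $j=1,\dots,n$, and for
$q=1$ their order does not affect \eqref{Wick}. The entry in position
$u\in\{\pm1,\dots,\pm n\}$ lies in row $K(u)$ and column $I(|f(u)|)$. By
\eqref{Wick}, only $\gamma\in\calF_n(t)$ contribute, and the contribution of
$\gamma$ is
\[
  q^{\CR(\gamma)}
  \Big(\sum_{K=K\circ\gamma}\ \prod_{j=1}^n[B_{t(j)}]_{K(j),K(-j)}\Big)
  \Big(\sum_I\prod_{\{u,v\}\in\gamma}
  [\Sigma_{t(|u|)}]_{I(|f(u)|),I(|f(v)|)}\Big).
\]

Read the first product along a path \eqref{path} of $\gamma$. Since
$K(u_k)=K(-u_{k+1})$, the factor with $j=|u_k|$ is the $(K(-u_k),K(-u_{k+1}))$
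entry of $B_{t(j)}'$ if $u_k>0$, and of $B_{t(j)}$ if $u_k<0$. The indices
$K(-u_k)$ are unconstrained, so the first sum is
$\tilde p_{\gamma,t}(B_1,\dots,B_s)$.

Read the second product along a path \eqref{path} of $\sigma\circledcirc\gamma$.
As the $\Sigma_c$ are symmetric, its factors are
$[\Sigma_{t(\sigma,\gamma)(|u_k|)}]_{I(|u_k|),I(|u_{k+1}|)}$. So the second sum is
$p_{\sigma\circledcirc\gamma,\,t(\sigma,\gamma)}(\Sigma_1,\dots,\Sigma_s)$.\qed

\section{Proof of Theorem \ref{main}}\label{S4}

We read off Theorem~\ref{main} from a formula for the limiting joint moments.

\begin{theorem}\label{joint}
In the setting of Theorem~\ref{main} there are bilinear forms $C_1,C_2,\dots$ on
polynomials, given by \eqref{Ck} below, such that for all $Q_1,\dots,Q_m$,
\begin{equation}\label{limit}
  \lim_{N\to\infty}\tau\big(Z_N(Q_1)\cdots Z_N(Q_m)\big)
  =\sum_{\calV}\ \sum_{(k_b)}\ \prod_{b=\{u<v\}\in\calV}C_{k_b}(Q_u,Q_v)
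  \prod_{\substack{\{b,b'\}\subset\calV\\ b,\,b'\text{ cross}}}q^{k_bk_{b'}}.
\end{equation}
Here $\calV$ runs over the pair partitions of $\{1,\dots,m\}$, and
$(k_b)_{b\in\calV}$ over families of positive integers. Moreover, $C_k(P,Q)=0$ if
$k$ is odd or $k>2\deg P$.
\end{theorem}

\begin{remark}
Ref.~\cite{Bryc} asks for a description of the limit for general $q$, and
\eqref{limit} provides one. It has the shape of the Wick formula for Speicher's
mixed $q_{kl}$-Gaussian variables \cite{Speicher}, with $q_{kl}=q^{kl}$. The same
weights occur in limit theorems for $q$-Brownian chaos \cite{DNN,KM}. We claim no
priority for this shape. In particular, we have seen only the abstract of
Ref.~\cite{Pluma}, which may contain the Wigner analog of \eqref{limit}.
\end{remark}

\subsection{A lemma on closed walks}

Our graphs are finite and have no loops. Parallel edges are allowed, and two
parallel edges form a cycle.

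\begin{lemma}\label{walks}
Let $H$ be a connected graph with $V$ vertices and $E$ edges. Suppose that
$p\ge2$ closed walks together traverse every edge of $H$ exactly twice, and that
each walk shares an edge with another. Then $V\le E$, and $V<E$ if $p\ge3$.
\end{lemma}

\begin{proof}
Consider the edges that a given walk traverses exactly once. There is at least
one, namely a shared edge. They form a subgraph with even degrees, because the
walk is closed and traverses each remaining edge twice or not at all. Hence they
contain a cycle. Choose such a cycle for each walk. No edge lies on three walks,
so no cycle is chosen three times. Thus $H$ has a cycle, and it has at least two
if $p\ge3$. On the other hand, $H$ consists of a spanning tree and $E-V+1$ further
edges. It has no cycle if this number is $0$, and only one if it is $1$.
\end{proof}

\subsection{Proofs of Theorems \ref{joint} and \ref{main}}

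\begin{proof}[Proof of Theorem \ref{joint}]
Since $Z_N(1)=0$, we set $C_k(1,\cdot)=C_k(\cdot,1)=0$. By multilinearity we may
then assume that each $Q_u$ is a nonconstant monomial. Put
$T_u=\tr Q_u(\mW_1,\dots,\mW_s)$.

\smallskip
\emph{Step 1: expansion.}
The variables $\xi^c_{a,i}=\sqrt N\,[\mX_c]_{a,i}$ are $q$-Gaussian and
orthonormal, and
\begin{equation}\label{polygon}
  \tr(\mW_{c_1}\cdots\mW_{c_d})
  =N^{-d}\sum_{\substack{a_1,\dots,a_d\le M\\ i_1,\dots,i_d\le N}}
  \xi^{c_1}_{a_1,i_1}\xi^{c_1}_{a_1,i_2}\,
  \xi^{c_2}_{a_2,i_2}\xi^{c_2}_{a_2,i_3}\cdots
  \xi^{c_d}_{a_d,i_d}\xi^{c_d}_{a_d,i_1}.
\end{equation}
Draw this trace as a $2d$-gon. Its corners are the symbols
$i_1,a_1,\dots,i_d,a_d$, alternately of column and row type, and its sides are the
$2d$ factors. The product $T_1\cdots T_m$ gives $m$ disjoint polygons. Order all
sides as they occur in the product, so that the sides of the $u$-th polygon form
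an interval $S_u$.

By a \emph{pairing} we mean a partition $\gamma$ of the sides into pairs of equal
color. A pair that joins two different polygons is a \emph{link}. Glue the two
sides in each pair, row corner to row corner and column corner to column corner.
This produces a bipartite graph $G_\gamma$ with one edge for each pair of
$\gamma$. The polygons become closed walks that together traverse each edge exactly
twice. Two polygons lie in the same component exactly when a chain of links joins
them.

Now apply \eqref{Wick}. The product of covariances along $\gamma$ is $1$ if glued
corners carry equal indices, and $0$ otherwise. So there is one free index for
each vertex. If $G_\gamma$ has $E$ edges and $V$ vertices, $R$ of them of row
type, we get
\begin{equation}\label{weight}
  \tau(T_1\cdots T_m)=\sum_\gamma w_N(\gamma),\qquad
  w_N(\gamma)=q^{\CR(\gamma)}(M/N)^{R}\,N^{V-E}.
\end{equation}
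The numbers $R,V,E$ are additive over the components of $G_\gamma$. For crossings
we use the following property of the interval $S_u$:
\begin{equation}\label{interval}
  \text{a pair contained in $S_u$ crosses no pair disjoint from $S_u$.}
\end{equation}

\smallskip
\emph{Step 2: centering.}
Call a polygon \emph{isolated} if it has no link. Let $F\subset\{1,\dots,m\}$. By
\eqref{weight} and \eqref{interval}, the pairings in which every polygon $u\in F$
is isolated have total weight
$\prod_{u\in F}\tau(T_u)\cdot\tau\big(\prod_{u\notin F}T_u\big)$, with the last
product in increasing order. Multiply by $(-1)^{\#F}$ and sum over $F$.
Inclusion--exclusion gives
\begin{equation}\label{centered}
  \tau\big(Z_N(Q_1)\cdots Z_N(Q_m)\big)
  =\sum_{\gamma\text{ with no isolated polygon}}w_N(\gamma).
\end{equation}

\smallskip
\emph{Step 3: the limit.}
The pairings in \eqref{centered} form a finite set that does not depend on $N$,
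and Lemma~\ref{walks} applies to every component of their graphs. Hence each
$w_N(\gamma)$ converges, and its limit is $0$ unless every component is made of
exactly two polygons.

A pairing of the latter kind is the same as a pair partition $\calV$ of
$\{1,\dots,m\}$ together with, for each $b\in\calV$, a pairing $\gamma_b$ of the
two polygons in $b$ that has $k_b\ge1$ links. By \eqref{interval}, a crossing
between $\gamma_b$ and $\gamma_{b'}$, $b\ne b'$, must be a crossing of two links.
The ends of these links lie in four different intervals, so the links cross exactly
when $b$ and $b'$ do. Therefore
\begin{equation}\label{factor}
  w_N(\gamma)=\prod_{b\in\calV}w_N(\gamma_b)
  \prod_{\substack{\{b,b'\}\subset\calV\\ b,\,b'\text{ cross}}}q^{k_bk_{b'}}.
\end{equation}
For monomials $P,Q$ and $k\ge1$, let $\Gamma_k(P,Q)$ be the set of pairings of
their two polygons, taken in this order, with exactly $k$ links. Define
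\begin{equation}\label{Ck}
  C_k(P,Q)=\lim_{N\to\infty}\sum_{\gamma\in\Gamma_k(P,Q)}w_N(\gamma)
  =\sum_{\gamma\in\Gamma_k(P,Q):\ V=E}q^{\CR(\gamma)}\la^{R}.
\end{equation}
Summing \eqref{factor} over $\calV$ and the $\gamma_b$, and letting $N\to\infty$,
we obtain \eqref{limit}. Finally, the $2\deg P-k$ unlinked sides of the first
polygon are paired among themselves. So $\Gamma_k(P,Q)$ is empty unless this
number is even and nonnegative.
\end{proof}

We use the method of moments in the following form \cite[Section 3.3.5]{Durrett}.
If the $m$-th moments of probability measures $\nu_N$ converge to $\mu_m$ for
every $m$, and $\mu_{2l}^{1/(2l)}=O(l)$, then $\nu_N$ converges weakly to the
unique probability measure with moments $\mu_m$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q_1=\dots=Q_m=Q$ in \eqref{limit}. Then $\mu_m=\lim\tau(Z_N(Q)^m)$ exists,
it vanishes for odd $m$, and $\mu_2=\sum_kC_k(Q,Q)$. With $A=\sum_k|C_k(Q,Q)|$ we
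have
\[
  |\mu_{2l}|\le(2l-1)!!\,A^l\le(2lA)^l .
\]
In the self-adjoint case the method of moments therefore gives convergence in
distribution, and $\mu_2\ge0$.

If $q=1$, every $\calV$ contributes $\mu_2^l$ to $\mu_{2l}$. Thus
$\mu_{2l}=(2l-1)!!\,\mu_2^l$, and the limit is normal. If $q=0$, the non-crossing
$\calV$ contribute $\mu_2^l$ and the others contribute $0$. Thus
$\mu_{2l}=\frac1{l+1}\binom{2l}{l}\mu_2^l$, and the limit is semicircular.
\end{proof}

\subsection{Concluding examples}

The following consequences of \eqref{limit} are not needed for
Theorem~\ref{main}.

\begin{example}
Only even $k_b$ occur in \eqref{limit}. Hence in the self-adjoint case the limit
is normal also for $q=-1$.
\end{example}

\begin{example}
The conditional variance identity of \cite[Section 4]{Bryc} follows as well. Let
$\tilde Q$ be a copy of $Q$ in new colors, and put $X_N=Z_N(Q)$ and
$Y_N=Z_N(\tilde Q)$. Links preserve color, so
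$C_k(Q,\tilde Q)=C_k(\tilde Q,Q)=0$, while $C_k(\tilde Q,\tilde Q)=C_k(Q,Q)$.
Therefore $C_k(Q-\tilde Q,Q+\tilde Q)=0$. In the moment below only those $\calV$
that contain $\{1,2\}$ contribute, and this pair crosses no other. Thus
\[
  \lim\tau\big((X_N-Y_N)^2(X_N+Y_N)^m\big)
  =2\lim\tau(X_N^2)\cdot\lim\tau\big((X_N+Y_N)^m\big).
\]
\end{example}

If $C_k(Q,Q)\ne0$ for only one $k$, then \eqref{limit} gives the moments of a
$q^{k^2}$-Gaussian variable. This settles two cases for which Ref.~\cite{Bryc}
found the first few moments by computer.

\begin{example}
Let $Q=x$. Two $2$-gons have two linked pairings, with $0$ and $1$ crossings. Both
have $V=E=2$ and $R=1$. So the centered $\tr\mW$ converges to the $q^4$-Gaussian
law of variance $(1+q)\la$.
\end{example}

\begin{example}
Let $Q=x^2-(1+q^2+2\la)x$, and number the sides of the square of $x^2$ by
$1,2,3,4$ as in \eqref{polygon}. For any nonconstant monomial $P$, an element of
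$\Gamma_2(x^2,P)$ consists of one pair inside the square and an element of
$\Gamma_2(x,P)$ on the remaining sides. A pair of adjacent sides adds a pendant
edge to the graph. It multiplies the weight by $M/N$ for $\{1,2\}$ and $\{3,4\}$,
by $1$ for $\{2,3\}$, and by $q^2$ for $\{1,4\}$, which crosses both links. A pair
of opposite sides adds an edge and no vertex, and multiplies the weight by $q/N$.
Hence $C_2(x^2,P)=(1+q^2+2\la)C_2(x,P)$, and so $C_2(Q,Q)=0$.

A pairing in $\Gamma_4(x^2,x^2)$ has $V=E=4$ exactly when it is one of the four
isomorphisms between the squares that preserve the types of corners. These have
$R=2$ and $0,2,4,6$ crossings. So $Z_N(Q)$ converges to the $q^{16}$-Gaussian law
of variance $\la^2(1+q^2+q^4+q^6)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AZ} G.~W. Anderson and O.~Zeitouni, A CLT for a band matrix model,
\emph{Probab. Theory Related Fields} 134 (2006), 283--338.

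\bibitem{BS} M.~Bo\.zejko and R.~Speicher, An example of a generalized Brownian
motion, \emph{Comm. Math. Phys.} 137 (1991), 519--531.

\bibitem{Bryc} W.~Bryc, Compound real Wishart and $q$-Wishart matrices,
\emph{Int. Math. Res. Not.} (2008); arXiv:0806.4014.

\bibitem{DNN} A.~Deya, S.~Noreddine and I.~Nourdin, Fourth moment theorem and
$q$-Brownian chaos, \emph{Comm. Math. Phys.} 321 (2013), 113--134.

\bibitem{Durrett} R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed.,
Cambridge University Press, 2019.

\bibitem{FB} U.~Frisch and R.~Bourret, Parastochastics, \emph{J. Math. Phys.} 11
(1970), 364--390.

\bibitem{HSS} P.~J. Hanlon, R.~P. Stanley and J.~R. Stembridge, Some combinatorial
aspects of the spectra of normally distributed random matrices,
\emph{Contemp. Math.} 138 (1992), 151--174.

\bibitem{Jacques} A.~Jacques, Sur le genre d'une paire de substitutions,
\emph{C. R. Acad. Sci. Paris S\'er. A} 267 (1968), 625--627.

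\bibitem{JP} Y.~Jiao and M.~Popa, On fluctuations of traces of large matrices over
a non-commutative algebra, \emph{J. Operator Theory} 73 (2015), 71--90.

\bibitem{Jonsson} D.~Jonsson, Some limit theorems for the eigenvalues of a sample
covariance matrix, \emph{J. Multivariate Anal.} 12 (1982), 1--38.

\bibitem{KM} T.~Kemp and A.~Miyagawa, Double $q$-Wigner chaos and the fourth
moment, arXiv:2511.20875.

\bibitem{MMPS} C.~Male, J.~A. Mingo, S.~P\'ech\'e and R.~Speicher, Joint global
fluctuations of complex Wigner and deterministic matrices, arXiv:2010.02963.

\bibitem{MN} J.~A. Mingo and A.~Nica, Annular noncrossing permutations and
partitions, and second-order asymptotics for random matrices,
\emph{Int. Math. Res. Not.} (2004), no.~28, 1413--1460.

\bibitem{Pluma} M.~A. Pluma Rodriguez, \emph{The SYK model and matrices with
$q$-Gaussian entries}, dissertation, Universit\"at des Saarlandes, 2019.

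\bibitem{Red} C.~E.~I. Redelmeier, Genus expansion for real Wishart matrices,
\emph{J. Theoret. Probab.} 24 (2011), 1044--1062; arXiv:0910.5541.

\bibitem{Speicher} R.~Speicher, Generalized statistics of macroscopic fields,
\emph{Lett. Math. Phys.} 27 (1993), 97--104.

\bibitem{Wishart} J.~Wishart, The generalised product moment distribution in
samples from a normal multivariate population, \emph{Biometrika} 20A (1928),
32--52.

\end{thebibliography}
\end{document}
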